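\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Analytic classification of parabolic diffeomorphisms\\ by the area of $\eps$-neighborhoods of one orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Summary}

Resman showed that the \emph{directed area} of the $\eps$-neighborhoods of one orbit determines the \emph{formal} class of a parabolic germ $f:(\C,0)\to(\C,0)$, and asked about the analytic class. We prove that the \emph{ordinary area} determines the \emph{analytic} class, up to the unavoidable complex conjugation. This holds in every formal class, and it is enough to know the area along one sequence $\eps_j\to0$, up to errors smaller than all powers of $\eps_j$.

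We also decide exactly when the area determines the orbit and the germ themselves, up to a rotation or a reflection. It does so if and only if the orbit does not lie on a real-analytic arc through the fixed point. In both cases we give a procedure that produces a representative of the analytic class.

\medskip
\noindent\textbf{Keywords}: $\eps$-neighborhoods, parabolic germs, analytic classification, formal classification, Minkowski content, complex saddles.

\section{Introduction}

\subsection{Motivation}

We consider \emph{parabolic germs}
\begin{equation}\label{f}
f(z)=z+az^{k+1}+O(z^{k+2}),\qquad a\neq0,\quad k\geq1,
\end{equation}
and their orbits converging to the origin. The question is the following.

\smallskip
\emph{How much of $f$ can be recovered from the area of the $\eps$-neighborhoods of one orbit?}
\smallskip

In \cite[Section 3.3]{thesis} and \cite{formal}, the area was multiplied by the unit vector pointing to the center of mass. For $k>1$, the leading exponent and two coefficients of this directed area give the formal class of $f$. The corresponding terms of the area alone give only the real part of the residual invariant. The problem of reading the analytic class was posed in \cite[Chapter 4]{thesis} and \cite{cohom}. It was noted in \cite[Subsection 4.5.1]{thesis} that the area multiplied by the center of mass itself determines $f$, because its singularities reveal the positions of the points of the orbit.

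Later work has mostly concerned orbits on the real line. Marde\v si\'c, Resman, Rolin and \v Zupanovi\'c \cite{mrrz} showed that the length of the $\eps$-neighborhood has no complete power-logarithmic development. Marde\v si\'c, Radunovi\'c and Resman \cite{mrr} read the formal class from the fractal zeta function. The closest result to ours is due to Klime\v s, Marde\v si\'c, Radunovi\'c and Resman \cite{kmrr}. They read the \'Ecalle--Voronin moduli from a theta function built from the points $z_n$ of an orbit, or from the complex differences $z_{n+1}-z_n$. For a real orbit, the latter function is an integral transform of the length of the $\eps$-neighborhoods.

For a complex orbit, the area gives only the distances $|z_{n+1}-z_n|$. The arguments are lost, and we show that sometimes they cannot be recovered at all. The analytic class survives nevertheless.

\subsection{Overview}

The main results are stated in Section~\ref{s:main}. Section~\ref{s:area} passes from areas to distances between consecutive points. Section~\ref{s:rigid} recovers the germ from the distances, using local analytic geometry. Section~\ref{s:flex} constructs different orbits with equal areas, and Section~\ref{s:formal} computes the formal invariants. Section~\ref{s:appl} contains applications to the directed area and to complex saddles.

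\subsection{Main definitions and notations}

For a holomorphic germ $h$, we put $\bar h(z)=\overline{h(\bar z)}$, and we call $h$ \emph{real} if $\bar h=h$. The germ \eqref{f} is formally conjugate to the time-one map of $\frac{z^{k+1}}{1+\rho z^k}\frac{d}{dz}$ for a unique $\rho\in\C$, see \cite{iy}. In the notation of \cite{thesis}, $\rho=\lambda/(2\pi i)$. The formal invariants of $\bar f$ are $(k,\bar\rho)$.

An \emph{orbit} of $f$ is a sequence $S=(z_n)_{n\geq0}$ of distinct nonzero points such that $z_n\to0$ and $z_{n+1}=f(z_n)$ for all large $n$. Since $f$ is only a germ, no relation is imposed on the first points. We denote by $A_S(\eps)$ the Lebesgue measure of the $\eps$-neighborhood $S_\eps\subset\C$, and we put $d_n=|z_{n+1}-z_n|$. The \emph{tube zeta function} of $S$ is $\int_0^1\eps^{s-3}A_S(\eps)\,d\eps$, for $\re s>2$, see \cite{lrz}. Throughout, $S'=(w_n)$ is an orbit of a second parabolic germ $g$, and $d_n'=|w_{n+1}-w_n|$.

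A function of $\eps$ is \emph{flat} if it is $O(\eps^N)$ for every $N$, as $\eps\to0$. A sequence is \emph{flat} if it is $O(n^{-N})$ for every $N$.

\begin{definition}[Congruent orbits]
The orbits $S$ and $S'$ are \emph{congruent} if $w_n=\iota(z_n)$ for all large $n$, where $\iota$ is a rotation or a reflection fixing $0$.
\end{definition}

In this case $g=\iota\circ f\circ\iota^{-1}$ by the identity theorem, and $A_S(\eps)=A_{S'}(\eps)$ for small $\eps$.

\begin{definition}[Orbits on arcs]
The orbit $S$ \emph{lies on an arc} if there is a holomorphic coordinate $x$ at the origin, $x(0)=0$, such that $x(z_n)\in\R$ for all large $n$.
\end{definition}

In such a coordinate $f$ is real, so $\rho\in\R$. Germs conjugate to real germs are called real-symmetric in \cite{im}. No orbit of any other germ lies on an arc.

\section{Main results}\label{s:main}

\begin{theorem}[Analytic class and the area of $\eps$-neighborhoods of one orbit]\label{A}
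Let $S$ and $S'$ be orbits of parabolic germs $f$ and $g$. The following are equivalent:
\begin{enumerate}
\item[$(i)$] there is a sequence $\eps_j\to0$ such that $A_S(\eps_j)-A_{S'}(\eps_j)=O(\eps_j^N)$ for every $N$;
\item[$(ii)$] the difference of the two tube zeta functions extends to an entire function;
\item[$(iii)$] $A_S(\eps)=A_{S'}(\eps)$ for all small $\eps$;
\item[$(iv)$] $d_n=d_n'$ for all large $n$.
\end{enumerate}
Suppose that they hold. Then either $S$ and $S'$ are congruent, or both lie on arcs and there is a germ $h$ of a holomorphic diffeomorphism such that $g=h\circ f\circ h^{-1}$ and $w_n=h(z_n)$ for large $n$. In particular, $g$ is analytically conjugate to $f$ or to $\bar f$.
\end{theorem}

The second alternative produces noncongruent orbits whenever $S$ lies on an arc.

\begin{theorem}[Orbits determined by the area]\label{B}
Let $S$ lie on an arc, let $\eta(x)=O(x^2)$ be a nonzero real polynomial, and let $N\geq3$. There is an orbit $S'$ of a germ analytically conjugate to $f$, contained in a real-analytic curve $y=\eta(x)+O(x^N)$, such that $A_{S'}(\eps)=A_S(\eps)$ for all small $\eps$.

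Consequently, an orbit $S$ is determined up to congruence, among all orbits of parabolic germs, by the germ of $A_S$ at $\eps=0$ if and only if it does not lie on an arc.
\end{theorem}

By Theorem~\ref{A}, the area determines $d_n$ for large $n$. It also determines $k$, since $d_n$ is of order $n^{-1-1/k}$. To produce the analytic class from these data, put $r_n=d_n^{1/(k+1)}$ and
\[
\xi_n=\Big(r_n^2,\ \frac{r_{n+1}^2}{r_n^2}-1,\ \frac{r_{n+2}^2}{r_{n+1}^2}-1\Big)\in\C^3.
\]
Let $\Sigma\subset(\C^3,0)$ be the common zero set of all $P\in\C\{X_1,X_2,X_3\}$ for which the sequence $P(\xi_n)$ is flat. The use of consecutive values of one observable as coordinates is the idea of Takens' delay embedding \cite{takens}.

\begin{theorem}[Reading a representative of the analytic class]\label{C}\
\begin{enumerate}
\item[$(a)$] If $S$ lies on an arc, then $\Sigma$ is a curve. There is a unique holomorphic germ $F$ such that $r_{n+1}=F(r_n)$ for large $n$, and $F$ is analytically conjugate to $f$.
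\item[$(b)$] Otherwise, $\Sigma$ is a surface. Each irreducible component of $\Sigma\cap\{X_1=0\}$ has a parametrization $s\mapsto(0,s^k,F(s)^k)$ with $F$ tangent to the identity. Every such $F$ is analytically conjugate to $f$ or to $\bar f$.
\end{enumerate}
\end{theorem}

\begin{example}
For $f(z)=z+z^2$ we have $r_n=|z_n|$. If $S$ does not lie on an arc, then $\Sigma$ is the surface $X_3=X_2+X_2^2-X_1(2+X_2-X_1)$. Its section by $X_1=0$ is the graph of $f$.
\end{example}

For the formal class, finitely many terms of the area are enough. The following is the counterpart, for the ordinary area and for all $k\geq1$, of the formulas in \cite[Subsection 3.3.3]{thesis}. Put $\delta=\frac{k}{k+1}$ and $B(\gamma)=\int_0^1u^\gamma\sqrt{1-u^2}\,du$.

\begin{theorem}[Formal invariants and the area]\label{D}
There are real constants $p_j,q_j$ such that, as $\eps\to0$,
\begin{align*}
A_S(\eps)={}&\mathcal M\eps^{2-\delta}+\sum_{|j|<k}p_j\eps^{2+\frac j{k+1}}
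+\Big(\mathcal R+\sum_{j=1}^kq_j\eps^{\frac j{k+1}}\Big)\eps^2\log\eps\\
&+\mathcal Q\,\eps^{2+\delta}\log^2\eps+O(\eps^{2+\delta}),
\end{align*}
where
\[
\mathcal M=\frac{2^{2-\delta}B(-\delta)}{k\,|a|^{1/(k+1)}},\qquad
\re\rho=\frac{k+1}{\pi}\,\mathcal R,\qquad
(\im\rho)^2=-\frac{(k+1)^2\,\mathcal M\mathcal Q}{8B(\delta)B(-\delta)}.
\]
\end{theorem}

The box dimension $\delta$ and the coefficients $\mathcal M$, $\mathcal R$ go back to \cite{thesis,formal}. The new term is $\mathcal Q$.

\section{From areas to distances}\label{s:area}

\subsection{Asymptotic development of orbits}

Put $\tau=n^{-1/k}$ and $\ell=\log n$. A sequence has the \emph{development} $\sum_jP_j(\ell)\tau^j\in\C[\ell][[\tau]]$ if, for every $J$, it differs from $\sum_{j\leq J}P_j(\ell)\tau^j$ by $o(\tau^J)$. The development is unique, and it vanishes exactly for flat sequences. Developments respect sums, products, complex conjugation, and substitution of sequences tending to $0$ into holomorphic germs. A real sequence with a nonzero development has, for large $n$, a constant sign and modulus at least $n^{-L}$ for some $L$.

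By the Leau--Fatou theorem \cite[Section 10]{milnor}, $z_n\sim\alpha\tau$, where $ka\alpha^k=-1$. The formal normal form gives a formal solution
\[
\widehat\Psi(z)=-\frac1{kaz^k}+\sum_{j>-k,\ j\neq0}b_jz^j+\rho\log z
\]
of the Abel equation $\widehat\Psi\circ f=\widehat\Psi+1$. For $J\geq0$, let $\Psi_J$ be its truncation to $j\leq J$. We fix a branch of the logarithm near the direction of $\alpha$. The next lemma is standard.

\begin{lemma}[Development of $z_n$]\label{dev}
There is a constant $c_0$ such that, for all $J\geq0$,
\begin{equation}\label{abel}
\Psi_J(z_n)=n+c_0+O(\tau^{J+1}).
\end{equation}
The sequence $z_n$ has a development beginning with $\alpha\tau$, and
\begin{equation}\label{arg}
\arg(z_n/\alpha)=O\big(\tau+|\im\rho|\,\tau^k\ell\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\Psi_J\circ f-\Psi_J-1=O(z^{J+k+1})$. Summation along the orbit gives \eqref{abel}. The constant does not depend on $J$, since $\Psi_J-\Psi_0$ vanishes at $0$.

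Write $z_n=\alpha\tau(1+u_n)$ and multiply \eqref{abel} by $\tau^k$. We obtain
\[
(1+u_n)^{-k}-1-\tfrac1k\rho\tau^k\ell+\tau H_J(\tau,u_n)=O(\tau^{J+k+1}),
\]
with $H_J$ holomorphic at the origin. By the implicit function theorem,
\begin{equation}\label{G}
u_n=G_J(\tau,\rho\tau^k\ell)+O(\tau^{J+k+1}),
\end{equation}
where $G_J(\tau,y)=-y/k^2+O(|\tau|+|y|^2)$ is holomorphic and depends only on $\Psi_J$, $\alpha$ and $c_0$. Both remaining claims follow.
\end{proof}

\begin{lemma}[Flat relations are exact]\label{exact}
Let $f$ and $g$ have the same $k$. Suppose that $w_n-h(z_n)$ is flat for a holomorphic germ $h$. Then $h$ is a local diffeomorphism fixing $0$, $g\circ h=h\circ f$, and $w_n=h(z_n)$ for large $n$.
\end{lemma}

\begin{proof}
The leading terms give $h(0)=0$ and $h'(0)\neq0$. The germ $g\circ h-h\circ f$ is flat along $(z_n)$, so it is zero. Hence $v_n=h(z_n)$ satisfies $v_{n+1}=g(v_n)$. We have $|g'-1|\leq C/n$ on the segment $[v_n,w_n]$, so
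\[
|w_{n+1}-v_{n+1}|\geq(1-C/n)\,|w_n-v_n|
\]
for large $n$. If $w_n\neq v_n$ for one large $n$, the difference is bounded below by a power of $n$ from then on. This contradicts flatness.
\end{proof}

\subsection{The area as a sum over the distances}

Let $K_n$ be the open disc of radius $\eps$ about $z_n$. The area of the crescent $K_{n+1}\setminus K_n$ is $c(d_n,\eps)$, where
\[
c(d,\eps)=\int_0^{\min(d,2\eps)}\sqrt{4\eps^2-s^2}\,ds.
\]
In particular, $c(d,\eps)=\pi\eps^2$ for $d\geq2\eps$. Put $m_n=(z_n+z_{n+1})/2$, and let $\widetilde A_S(\eps)$ be the integral of $z$ over $S_\eps$ with respect to area.

The decomposition into crescents is taken from \cite[Subsection 3.3.4]{thesis}. We give a proof because, for $k=1$ and $\rho\notin\R$, the bound on the discrete curvature of the orbit contains a logarithm. In that case we allow an error term.

\begin{proposition}[Decomposition into crescents]\label{cres}
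Up to flat functions of $\eps$,
\begin{equation}\label{sum}
A_S(\eps)=\pi\eps^2+\sum_{n\geq0}c(d_n,\eps),\qquad
\widetilde A_S(\eps)=\frac{\pi\eps^2z_0}2+\sum_{n\geq0}c(d_n,\eps)\,m_n.
\end{equation}
If $k\geq2$ or $\rho\in\R$, both formulas are exact for small $\eps$.
\end{proposition}

\begin{proof}
Rotate so that $\alpha>0$, and hence $a<0$. Write $z_n=x_n+iy_n$. For $n\geq n_0$, the differences $x_n-x_{n+1}$ are positive and of order $\tau^{k+1}$, and the slopes $s_n=(y_{n+1}-y_n)/(x_{n+1}-x_n)$ satisfy $|s_n|\leq\frac12$. We have
\[
\frac{z_{n+2}-z_{n+1}}{z_{n+1}-z_n}=1+(k+1)az_n^k+O(\tau^{k+1}).
\]
Taking arguments and using \eqref{arg}, we bound the second divided differences:
\[
\kappa_n=\frac{s_{n+1}-s_n}{x_{n+2}-x_n}=O\big(1+|\im\rho|\,\tau^{k-1}\ell\big).
\]
Take $\eps$ so small that each $K_n$ with $n<n_0$ meets no other disc. Let $N$ be such that $8\eps|\kappa_n|\leq1$ for $n_0\leq n\leq N$.

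We claim that, for every point $w=u+iv$, the set $\{n\leq N:w\in K_n\}$ is an interval of integers. Let $w\in K_j\cap K_l$, where $n_0\leq j<l\leq N$. For $j\leq n\leq l$, the bound on the slopes gives $|y_n-y_j|\leq\eps$, and so $|y_n-v|\leq2\eps$. For $j\leq n\leq l-2$, the second divided difference of the values $|z_n-w|^2$ at the nodes $x_n,x_{n+1},x_{n+2}$ equals
\[
1+s_ns_{n+1}+(y_n+y_{n+2}-2v)\,\kappa_n\geq1-\tfrac14-\tfrac12>0.
\]
Thus $|z_n-w|^2$ is a convex function of $x_n$ for $j\leq n\leq l$, which proves the claim.

By the claim, $K_0\cup\dots\cup K_N$ is the disjoint union of $K_0$ and the crescents $K_{n+1}\setminus K_n$, $n<N$. The lens $K_n\cap K_{n+1}$ is symmetric about $m_n$, so the integral of $z$ over the crescent is $c(d_n,\eps)m_n+\pi\eps^2(z_{n+1}-z_n)/2$. The remaining discs lie within distance $\eps+O(N^{-1/k})$ of $z_N$, and $\sum_{n\geq N}d_n=O(N^{-1/k})$. Hence \eqref{sum} holds with error $O(N^{-1/k})$.

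For small $\eps$ we can always take $N=\lceil\exp(\eps^{-1/2})\rceil$, and the error is flat. If $k\geq2$ or $\rho\in\R$, then $\kappa_n$ is bounded and we let $N\to\infty$.
\end{proof}

\begin{proposition}[Differences of areas do not oscillate]\label{nonosc}
Suppose that $d_n-d_n'$ is not flat. Then, possibly after exchanging $S$ and $S'$, there is $N$ such that $A_S(\eps)-A_{S'}(\eps)\geq\eps^N$ for all small $\eps$.
\end{proposition}

\begin{proof}
After the exchange, $d_n-d_n'\geq n^{-L}$ for some $L$ and all $n\geq n_0$. This is clear if $f$ and $g$ have different multiplicities. Otherwise, it holds because the real sequence $d_n^2-d_n'^2$ has a nonzero development.

Subtract the two series for the areas in \eqref{sum}. For small $\eps$, the terms with $n<n_0$ cancel, and all the others are nonnegative. For $n=\lceil1/\eps\rceil$ we have $d_n\leq\eps$, so $c(d_n,\eps)-c(d_n',\eps)\geq\eps n^{-L}$. This term dominates the flat error.
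\end{proof}

\section{From distances to the analytic class}\label{s:rigid}

We use basic facts about analytic set germs: the Nullstellensatz, dimension theory, the finite mapping theorem and Puiseux's theorem. They can be found in \cite{djp}.

\subsection{The analytic closure of a sequence}

Let $\mathbf x_n=(x_{1,n},\dots,x_{m,n})\to0$ be a sequence whose coordinates have developments, not all zero. Let $I(\mathbf x)$ be the ideal of all $P\in\C\{X_1,\dots,X_m\}$ such that $P(\mathbf x_n)$ is flat. It is the kernel of a homomorphism into the integral domain $\C[\ell][[\tau]]$, so it is prime. It is not the maximal ideal. Its zero set $V(\mathbf x)$ is therefore an irreducible germ of dimension at least one.

\begin{lemma}[One-dimensional closures are graphs]\label{graph}
Suppose that $\dim V(\mathbf x)=1$ and that the development of $x_{1,n}$ has order one in $\tau$. Then there are holomorphic germs $h_j$ such that all the sequences $x_{j,n}-h_j(x_{1,n})$ are flat.
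\end{lemma}

\begin{proof}
Since $X_1\notin I(\mathbf x)$, the ring $\mathcal O=\C\{X_1,\dots,X_m\}/I(\mathbf x)$ is a finite extension of $\C\{X_1\}$. By Puiseux's theorem, its field of fractions is obtained from that of $\C\{X_1\}$ by adjoining an $e$-th root of $X_1$, for some $e\geq1$. This field embeds in $\C(\ell)((\tau))$, where $X_1$ has order one. Hence $e=1$. Since $\C\{X_1\}$ is integrally closed, $\mathcal O=\C\{X_1\}$.
\end{proof}

\begin{lemma}[Characterization of orbits on arcs]\label{arc}
The orbit $S$ lies on an arc if and only if $P(z_n,\bar z_n)$ is flat for some nonzero $P\in\C\{z,\zeta\}$. In that case $\bar z_n=\sigma(z_n)$ for large $n$, where $\sigma$ is a holomorphic local diffeomorphism.
\end{lemma}

\begin{proof}
If $x(z_n)$ is real, take $P=x(z)-\bar x(\zeta)$. Conversely, if $P$ exists, the closure of $(z_n,\bar z_n)$ is a curve, and Lemmas~\ref{graph} and \ref{exact} give $\sigma$. The function $x(z)=z/\alpha+\sigma(z)/\bar\alpha$ satisfies $x(z_n)=2\re(z_n/\alpha)\sim2\tau$. It is therefore a coordinate in which the orbit is real.
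\end{proof}

\subsection{The complexified distances}

As in \cite{kmrr}, let $\phi_f$ be a local coordinate such that $\phi_f^{k+1}=f-\id$. Then $r_n=|\phi_f(z_n)|$. Put
\[
U_f=\frac{\phi_f\circ f}{\phi_f}=1+az^k+O(z^{k+1}),
\]
and write $U_f=1+\beta_f^k$, where $\beta_f$ is again a local coordinate. Define $\Xi_f:(\C^2,0)\to(\C^3,0)$ by
\[
\Xi_f(z,\zeta)=\Big(\phi_f(z)\bar\phi_f(\zeta),\ \ U_f(z)\bar U_f(\zeta)-1,\ \ U_f(f(z))\,\bar U_f(\bar f(\zeta))-1\Big).
\]
It does not depend on the choice of $\phi_f$, and $\xi_n=\Xi_f(z_n,\bar z_n)$ for large $n$. On the axis $\zeta=0$, the conjugate factors in the last two components are equal to $1$. What remains determines $f$ up to a linear change of variable.

\begin{lemma}[Recovering the germ on an axis]\label{axis}
Let $f$ and $g$ have the same $k$. Let $p,q\in s\,\C\{s\}$, not both zero, satisfy
\[
U_f\circ p=U_g\circ q,\qquad U_f\circ f\circ p=U_g\circ g\circ q.
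\]
Then there is $\mu\in\C^*$ such that $q=\mu p$ and $g(\mu z)=\mu f(z)$.
\end{lemma}

\begin{proof}
The first equation gives $\beta_g\circ q=\theta\,\beta_f\circ p$ with $\theta^k=1$. So $q=h\circ p$, where $h=\beta_g^{-1}\circ(\theta\beta_f)$ is a local diffeomorphism and $U_g\circ h=U_f$. In particular, $p\neq0$. The second equation now gives
\[
U_g\circ g\circ h=U_f\circ f=U_g\circ h\circ f.
\]
Thus $\beta_g\circ g\circ h$ and $\beta_g\circ h\circ f$ have the same $k$-th power and the same linear part. Hence $g\circ h=h\circ f$.

An $f$-invariant holomorphic germ is constant, because $u\circ f-u$ has order $j+k$ whenever $u-u(0)$ has order $j$. The quotient $(\phi_g\circ h)/\phi_f$ is holomorphic, and it is $f$-invariant since $U_g\circ h=U_f$. So it is a nonzero constant. Let $\mu$ be its $(k+1)$-st power. Then
\[
h\circ f-h=g\circ h-h=\mu(f-\id).
\]
Therefore $h-\mu\,\id$ is $f$-invariant, and $h=\mu\,\id$.
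\end{proof}

\subsection{Proofs of Theorems~\ref{A} and \ref{C}}

\begin{proof}[Proof of Theorem~\ref{A}]
\emph{Step 1. Each of the four conditions implies that $d_n-d_n'$ is flat.} For $(iv)$ this is trivial. If $d_n-d_n'$ is not flat, Proposition~\ref{nonosc} excludes $(i)$ and $(iii)$. It also shows that $A_S-A_{S'}$ has a constant sign near $0$ and that $\int_0^1\eps^{s-3}(A_S-A_{S'})\,d\eps$ has a finite abscissa of convergence. By Landau's theorem \cite[Chapter II, \S5]{widder}, such an integral is singular at its abscissa of convergence. This excludes $(ii)$.

From now on, suppose that $d_n-d_n'$ is flat. We prove the alternative in the theorem, together with $(iii)$ and $(iv)$. This is enough, since $(iii)$ implies $(i)$ and $(ii)$.

We have $d_n\sim|a|^{-1/k}(kn)^{-1-1/k}$, so $f$ and $g$ have the same $k$ and leading coefficients of the same modulus. Let $V\subset(\C^4,0)$ be the closure of the sequence $(z_n,\bar z_n,w_n,\bar w_n)$, and denote the coordinates by $(z,\zeta,w,\omega)$. The sequence $d_n'/d_n-1$ is flat, and therefore so is $\Xi_f(z_n,\bar z_n)-\Xi_g(w_n,\bar w_n)$. Hence
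\begin{equation}\label{XX}
\Xi_f(z,\zeta)=\Xi_g(w,\omega)\quad\text{on }V.
\end{equation}

\emph{Step 2. The case $\dim V=1$.} By Lemmas~\ref{graph} and \ref{exact}, for large $n$ each of $\bar z_n$, $w_n$, $\bar w_n$ is the image of $z_n$ under a fixed holomorphic local diffeomorphism. The one with $w_n=h(z_n)$ conjugates $f$ to $g$. By Lemma~\ref{arc}, both orbits lie on arcs.

The flat sequence $d_n^2-d_n'^2$ is now the value at $z_n$ of a holomorphic germ, so it vanishes for large $n$. This is $(iv)$. Both residual invariants are real, so \eqref{sum} is exact for both orbits, and $(iii)$ follows.

\emph{Step 3. The case $\dim V\geq2$.} The section $V\cap\{\zeta=0\}$ has dimension at least one. It therefore contains a nonconstant holomorphic curve through the origin,
\[
\Gamma(s)=\big(p(s),0,q(s),q^*(s)\big).
\]
The first component of \eqref{XX} gives $q\,q^*=0$. Replacing $S'$ and $g$ by their complex conjugates exchanges $w$ and $\omega$, and it does not affect congruence. So we may assume that $q^*=0$.

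The other two components of \eqref{XX} are then the hypotheses of Lemma~\ref{axis}. Thus $q=\mu p$ and $g(\mu z)=\mu f(z)$. Comparing the leading coefficients, we get $|\mu|=1$. It follows that the equations \eqref{XX} also hold on the plane
\[
\Pi=\{w=\mu z,\ \omega=\bar\mu\zeta\},
\]
which contains $\Gamma$.

Let $Z$ be the set defined by the first two equations in \eqref{XX}. At a point $\Gamma(s)$ with $s\neq0$ small, the Jacobian matrix of their right-hand sides with respect to $(w,\omega)$ is
\[
\begin{pmatrix}0&\phi_g(q(s))\,\bar\phi_g'(0)\\ U_g'(q(s))&*\end{pmatrix},
\]
which is invertible. Near $\Gamma(s)$, the set $Z$ is thus a smooth surface, and it coincides with $\Pi$. A small representative of $V$ has pure dimension at least two, lies in $Z$, and contains $\Gamma(s)$. Hence $\dim V=2$, and $V=\Pi$ near $\Gamma(s)$.

Since $s$ can be arbitrarily small, $V\cap\Pi$ has dimension two at the origin. As $V$ is irreducible, $V\subset\Pi$. By the Nullstellensatz, $w_n-\mu z_n$ is flat. By Lemma~\ref{exact}, $w_n=\mu z_n$ for large $n$. The orbits are congruent, and $(iii)$ and $(iv)$ follow.
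\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
$(a)$ With $\sigma$ from Lemma~\ref{arc}, the germ $\phi_f\cdot(\bar\phi_f\circ\sigma)$ has order two. It is the square of a local coordinate $R$, and $R(z_n)^2=r_n^2$. The quotients $R(z_n)/r_n=\pm1$ converge, so we can choose the sign of $R$ so that $r_n=R(z_n)$ for large $n$. Then $F=R\circ f\circ R^{-1}$ has the required property, and it is unique by the identity theorem. The points $\xi_n$ lie on the curve $z\mapsto\Xi_f(z,\sigma(z))$, so $\dim\Sigma=1$.

$(b)$ By Lemma~\ref{arc}, $P(\xi_n)$ is flat if and only if $P\circ\Xi_f=0$. The first two components of $\Xi_f$ vanish together only at the origin, so $\Xi_f$ is a finite map. Its image is an analytic surface, which must be $\Sigma$.

The section $\Sigma\cap\{X_1=0\}$ is the image of $\{z\zeta=0\}$. In the parameter $s=\beta_f(z)$, the image of the axis $\zeta=0$ is $(0,s^k,F_0(s)^k)$, where $F_0=\beta_f\circ f\circ\beta_f^{-1}$. The other axis gives the same with $\bar F_0$. Suppose that a germ $F$ tangent to the identity gives the same curve as $F_0$. By the identity theorem, $F(s)^k=F_0(\theta s)^k$ for one fixed $\theta$ with $\theta^k=1$. Hence $F(s)=\theta^{-1}F_0(\theta s)$. The same argument applies to $\bar F_0$.
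\end{proof}

\section{Noncongruent orbits with equal areas}\label{s:flex}

Let $S$ lie on an arc. We scale the coordinate $x$ by a real factor so that $x_n=x(z_n)\sim\tau$. In this coordinate, $f$ becomes a real germ $F(x)=x-x^{k+1}/k+\cdots$. Write $\Delta u=u\circ F-u$, so that $\Delta x^j=-\frac jkx^{j+k}+\cdots$.

If $H$ is the inverse of the coordinate $x$, then $E=\Delta H\cdot\Delta\bar H$ is a real germ of order $2k+2$ with a positive leading coefficient, and $E(x_n)=d_n^2$. We look for real \emph{convergent} series $u,v$ such that
\begin{equation}\label{pyth}
(\Delta u)^2+(\Delta v)^2=E.
\end{equation}
We cannot simply prescribe $v$. That leaves a generalized Abel equation for $u$, whose solution need not converge, see \cite[Section 4.2]{thesis}. Instead we correct both unknowns, starting from an approximate solution of high order, as in Tougeron's implicit function theorem \cite{tougeron}. The linearized equation is solved by explicit formulas, in the way familiar for underdetermined differential operators \cite[2.3.8]{gromov}. These formulas shift the domain by $F$, and the next lemma compensates for the shift.

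For small $r>0$, put
\[
\Omega=\{x:|x|<r,\ |F(x)|<r\},\qquad\Omega'=F^{-1}(\Omega),\qquad W=\Omega\cap\Omega'.
\]
These are neighborhoods of $0$, symmetric with respect to $\R$. For such a set $D$, let $\mathcal B_M(D)$ be the real Banach space of holomorphic functions $\varphi=\bar\varphi$ on $D$ with finite norm $\|\varphi\|=\sup_D|\varphi(x)/x^M|$. The constants $C$ below do not depend on $r$.

\begin{lemma}[Splitting with a polynomial bound]\label{split}
For small $r$, every $\varphi\in\mathcal B_M(W)$ can be written as $\varphi_1+\varphi_2$, where $\varphi_1\in\mathcal B_M(\Omega)$ and $\varphi_2\in\mathcal B_M(\Omega')$ depend linearly on $\varphi$, and $\|\varphi_j\|\leq Cr^{-k}\|\varphi\|$.
\end{lemma}

\begin{proof}
Dividing by $x^M$, we may assume that $M=0$. The function $b(x)=F(x)^{-k}-x^{-k}$ is holomorphic, with $b(0)=1$ and $\Delta b=O(x^{k+1})$. Put
\[
\Lambda(x)=|F(x)|^{-2k}-|x|^{-2k}=2\re\big(\bar x^{-k}b(x)\big)+|b(x)|^2.
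\]
Then $|\nabla\Lambda|=O(|x|^{-k-1})$, and
\[
\Delta\Lambda(x)=2\re\Big(\bar x^{-k}\Delta b(x)+\overline{b(x)}\,b(F(x))\Big)+\Delta(|b|^2)(x)=2+O(|x|).
\]
On $\Omega\setminus\Omega'$ we have $|F(x)|<r\leq|F(F(x))|$. So $\Lambda(F(x))<0$, and $\Lambda(x)<-1$. On $\Omega'\setminus\Omega$ we have $|F(x)|<r\leq|x|$, and $\Lambda(x)>0$.

Fix a smooth function $\chi_0$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Put $\chi(x)=\chi_0(\Lambda(x))\,\chi_0(4|x|/r-2)$. Then $\chi$ is smooth for $|x|<2r$ and $|\nabla\chi|\leq Cr^{-k-1}$. It equals $0$ near $\Omega\setminus\Omega'$ and $1$ near $\Omega'\setminus\Omega$. The Cauchy transform
\[
\psi(x)=\frac1\pi\iint_W\frac{\varphi(y)\,\bar\partial\chi(y)}{x-y}\,dA(y)
\]
is continuous, satisfies $|\psi|\leq Cr^{-k}\|\varphi\|$, and solves $\bar\partial\psi=\mathbf 1_W\varphi\,\bar\partial\chi$ in the sense of distributions.

Put $\varphi_1=\chi\varphi-\psi$ on $\Omega$ and $\varphi_2=(1-\chi)\varphi+\psi$ on $\Omega'$, where the products are extended by zero outside $W$. The extended products are smooth, and both $\varphi_j$ are holomorphic by Weyl's lemma. Finally, replace $\varphi_j$ by $(\varphi_j+\bar\varphi_j)/2$.
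\end{proof}

\begin{lemma}[The linearized equation]\label{lin}
Let $m$ be a nonconstant real germ, let $\gamma$ be the order of $m\circ F^{-1}-m$, and let $M\geq\gamma$. For small $r$, there is a linear map $\varphi\mapsto(p,q)$ from $\mathcal B_M(W)$ to $\mathcal B_{M-\gamma}(\Omega)^2$, of norm at most $Cr^{-k}$, such that
\[
\Delta p+m\,\Delta q=\varphi\quad\text{on }W.
\]
\end{lemma}

\begin{proof}
Let $m_-=m\circ F^{-1}$. With the splitting of Lemma~\ref{split}, define on $\Omega$
\[
q_1=\frac{\varphi_1}{m_--m},\quad p_1=-m_-q_1,\qquad
q_2=\frac{\varphi_2\circ F^{-1}}{m_--m},\quad p_2=-mq_2.
\]
If $x\in W$, then both $x$ and $F(x)$ lie in $\Omega$. On $W$ we compute
\[
\Delta p_1+m\Delta q_1=(m_--m)\,q_1=\varphi_1,\qquad
\Delta p_2+m\Delta q_2=(m-m\circ F)\,(q_2\circ F)=\varphi_2.
\]
Take $p=p_1+p_2$ and $q=q_1+q_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We first solve \eqref{pyth} formally, with $u=\sum_{j\geq1}u_jx^j$ and $v=\eta\circ u$. On the left-hand side, the coefficient of $x^{2k+2}$ is $u_1^2/k^2$. For $j\geq2$, the coefficient of $x^{2k+1+j}$ is $2ju_1u_j/k^2$ plus a real polynomial in $u_1,\dots,u_{j-1}$. So there is a real formal solution with $u_1>0$.

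Let $\nu\geq2$ be the order of $\eta$, and let $\gamma=k+\nu-1$. Fix an integer $M>2\gamma+3k+1$ such that $M-\gamma\geq N$. Let $u_*$ be a truncation of the formal solution, and $v_*=\eta\circ u_*$, such that
\[
e=E-(\Delta u_*)^2-(\Delta v_*)^2=O(x^{M+k+1}).
\]
The germ $\Delta u_*$ has order $k+1$, and $m=\Delta v_*/\Delta u_*$ has order $\nu-1\geq1$. Hence $m\circ F^{-1}-m$ has order $\gamma$.

Let $(p,q)$ correspond to $\varphi\in\mathcal B_M(W)$ by Lemma~\ref{lin}. Then $u=u_*+p$ and $v=v_*+q$ solve \eqref{pyth} on $W$ if and only if
\begin{equation}\label{fix}
\varphi=\frac e{2\Delta u_*}-\frac{(\Delta p)^2+(\Delta q)^2}{2\Delta u_*}.
\end{equation}
The first term has norm at most some $C_0$ independent of $r$. On $W$ we have
\[
|\Delta p|+|\Delta q|\leq Cr^{-k}\|\varphi\|\,|x|^{M-\gamma}.
\]
So the second term is $Q(\varphi,\varphi)$, where $Q$ is a bilinear map on $\mathcal B_M(W)$, with values in $\mathcal B_M(W)$, of norm at most $Cr^{M-2\gamma-3k-1}$. For small $r$, the right-hand side of \eqref{fix} is therefore a contraction of the ball $\|\varphi\|\leq C_0+1$. Its fixed point gives a convergent real solution of \eqref{pyth}, with $v=\eta(u)+O(x^N)$.

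Put $h=u+iv$. Since $h'(0)=u_1\neq0$, the germ $g=h\circ F\circ h^{-1}$ is parabolic and conjugate to $f$. Let $w_n=h(x_n)$ for large $n$, and choose the first points arbitrarily on the curve $h(\R)$, keeping all points distinct and nonzero. By \eqref{pyth}, $d_n'^2=E(x_n)=d_n^2$ for large $n$. By Theorem~\ref{A}, the areas agree for small $\eps$.

For the last statement, take $\eta(x)=tx^2$, $t>0$. A congruence between two of the resulting orbits maps one analytic arc onto the other near $0$. It thus preserves the curvature $2t$ at the origin. So the orbits are pairwise noncongruent. The converse implication is contained in Theorem~\ref{A}.
\end{proof}

\section{Formal invariants from the area}\label{s:formal}

\begin{proof}[Proof of Theorem~\ref{D}]
\emph{Step 1. The index as a function of the distance.} Let $x$ be the constant multiple of $\phi_f$ for which $x(z_n)\sim\tau$. Write $x(z_n)=te^{i\theta}$, so that $t\sim\tau$ and $\theta\to0$. Then $d_n=\kappa t^{k+1}$, where $\kappa^\delta=|a|^{-1/(k+1)}/k$.

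Apply \eqref{abel} in the coordinate $x$, with $J=k-1$, and multiply by $t^k$. We get
\begin{equation}\label{polar}
G(t,\theta)+\rho\,t^k\log t=nt^k+O(t^{2k}),
\end{equation}
where $G$ is analytic at the origin and $G(0,\theta)=e^{-ik\theta}$.

Put $y=(\im\rho)\,t^k\log t$. By the implicit function theorem, the imaginary part of \eqref{polar} gives $\theta=\Theta(t,y)+O(t^{2k})$, with $\Theta$ analytic. The real part then gives
\[
n=t^{-k}\Phi(t,y)+\re\rho\,\log t+O(t^k),
\]
where $\Phi(t,y)=\re G(t,\Theta(t,y))$ is analytic and $\Phi(0,y)=\sqrt{1-y^2}$. Expanding $\Phi$, we obtain $n=T(d_n)+O(1/n)$. Here, with $t=(s/\kappa)^{1/(k+1)}$ and real constants $p_j',q_j'$,
\[
T(s)=t^{-k}+\sum_{|j|<k}p_j't^j+\Big(\re\rho+\sum_{j=1}^kq_j't^j\Big)\log t-\tfrac12(\im\rho)^2\,t^k\log^2t.
\]

\emph{Step 2. Replacing the sum by an integral.} Near $0$, the function $-T'(s)$ is positive and of order $s^{-1-\delta}$, and $T''(s)=O(s^{-2-\delta})$. So $d_n$ eventually decreases, and the interval $I_n=[d_n,d_{n-1})$ has length $O(n^{-2-1/k})$.

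For large $n$, the counting function $\mathcal N(s)=\#\{j\geq0:d_j>s\}$ equals $n$ on $I_n$. By the trapezoid rule, the mean of $T$ on $I_n$ is $n-\frac12+O(1/n)$. We sum over the intervals contained in $(0,s)$ and bound the incomplete interval by its length. This gives
\[
\int_0^s\big(\mathcal N-T-\tfrac12\big)=O(s^{1+\delta}).
\]
We have $\sum_nc(d_n,\eps)=\int_0^{2\eps}\mathcal N(s)\sqrt{4\eps^2-s^2}\,ds$, and the kernel decreases from $2\eps$ to $0$. Integration by parts and Proposition~\ref{cres} yield
\[
A_S(\eps)=\tfrac32\pi\eps^2+\int_0^{2\eps}T(s)\sqrt{4\eps^2-s^2}\,ds+O(\eps^{2+\delta}).
\]
The substitution $s=2\eps u$ gives the stated development, with
\[
\mathcal M=2^{2-\delta}\kappa^\delta B(-\delta),\qquad
\mathcal R=\frac{\pi\re\rho}{k+1},\qquad
\mathcal Q=-\frac{2^{1+\delta}\kappa^{-\delta}B(\delta)}{(k+1)^2}\,(\im\rho)^2.\qedhere
\]
\end{proof}

\section{Application to the directed area and to complex saddles}\label{s:appl}

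The \emph{directed area} of \cite{thesis} is $A^\C_S=A_S\,\widetilde A_S/|\widetilde A_S|$. It removes the ambiguity between $f$ and $\bar f$. The center of mass depends on the positions of the first points. In this section we therefore use true orbits $z_n=f^{\circ n}(z_0)$, contained in a disc about $0$ on which the germ is univalent.

\begin{corollary}[Analytic class and the directed area]\label{dir}
If $A^\C_S-A^\C_{S'}$ is flat for two such orbits, then $f$ and $g$ are analytically conjugate.
\end{corollary}

\begin{proof}
Taking moduli, we see that Theorem~\ref{A} applies. It gives the result unless $S$ does not lie on an arc and the orbits are congruent by a reflection. We exclude this case.

Rotate both orbits so that the reflection is $z\mapsto\bar z$. Then $(w_n)$ and $(\bar z_n)$ are orbits of one univalent map on the larger of the two discs. They agree for large $n$, and hence for all $n$. So $A^\C_{S'}$ is the complex conjugate of $A^\C_S$, and $\im A^\C_S$ is flat. Since $|\widetilde A_S|/A_S$ is bounded, $Y(\eps)=\eps^{-2}\im\widetilde A_S(\eps)$ is flat too.

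By \eqref{sum}, up to a flat function,
\[
Y(\eps)-Y(2\eps)=\sum_{n\geq0}\im m_n\int_{d_n/(2\eps)}^{d_n/\eps}\sqrt{\max(4-s^2,0)}\,ds.
\]
By Lemma~\ref{arc}, the sequence $\im m_n$ is not flat. For $n\geq n_0$, it thus has a constant sign and modulus at least $n^{-L}$. For small $\eps$, the terms with $n<n_0$ vanish, and the term with $n=\lceil1/\eps\rceil$ exceeds a power of $\eps$ in modulus. This is a contradiction.
\end{proof}

This replaces the formal class in \cite[Subsection 3.4.2]{thesis} by the analytic class.

\begin{corollary}[Orbital analytic class of resonant complex saddles]
Consider two resonant saddles in $(\C^2,0)$ with the same hyperbolicity ratio $p/q$, $(p,q)=1$, which are not formally orbitally linearizable. Let $h_1,h_2$ be the holonomy maps, with multiplier $e^{-2\pi ip/q}$, of corresponding separatrices. If the directed areas for one orbit of $h_1^{\circ q}$ and one orbit of $h_2^{\circ q}$ differ by a flat function, then the saddles are analytically orbitally equivalent.
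\end{corollary}

\begin{proof}
The germs $h_j^{\circ q}$ are parabolic \cite[Section 22]{iy}. By Corollary~\ref{dir}, we may assume after a conjugation that they are equal. The centralizer of a parabolic germ is abelian \cite[Section 6]{iy}. So $h_2\circ h_1^{-1}$ is tangent to the identity and has finite order, which gives $h_1=h_2$. By the theorem of Mattei and Moussu \cite{mm}, saddles with the same ratio and analytically conjugate holonomy maps are analytically orbitally equivalent.
\end{proof}

\section{Conclusions and perspectives}

The conclusion of Theorem~\ref{A} is sharp. The area cannot detect a reflection, and Theorem~\ref{B} shows that the second alternative is needed for every orbit on an arc. The next two remarks concern the hypotheses.

\begin{remark}[No finite order is enough]
Given $S$ and $N$, there is an orbit $S'$ of a germ $g$, conjugate neither to $f$ nor to $\bar f$, such that $A_S-A_{S'}=O(\eps^N)$.

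Indeed, every formal class contains infinitely many analytic classes \cite{ecalle,voronin}. Choose one in the formal class of $f$ that contains neither $f$ nor $\bar f$. Truncating a formal conjugacy, we find in it a germ $g$ with the same $\Psi_J$ as $f$, for any prescribed $J$. The image of an attracting Fatou coordinate contains a right half-plane, so $g$ has an orbit with the same $\alpha$ and $c_0$ as $S$. By \eqref{G}, $d_n-d_n'=O(\tau^J)$. In \eqref{sum}, the terms with $n$ below a constant multiple of $\eps^{-\delta}$ agree. The others differ by at most $2\eps|d_n-d_n'|$. The total difference is $O(\eps^N)$ if $J$ is large.
\end{remark}

\begin{remark}[Other multipliers]
If the multiplier is a primitive $q$-th root of unity, our results apply to an orbit of the $q$-th iterate, as do those of \cite{thesis}. The area for the whole orbit does not even determine the multiplier.

For example, let $F(x)=x-x^3$ and $x_n=F^{\circ n}(x_0)$, with $x_0>0$ small. Then $((-1)^nx_n)$ is an orbit of $-F$, while $(x_n+x_{n+1})$ is an orbit of a germ conjugate to $F$. The closures of both sets are null subsets of $\R$ with gaps of lengths $x_n-x_{n+2}$, $n\geq0$. Both $\eps$-neighborhoods therefore have area $\pi\eps^2+\sum_nc(x_n-x_{n+2},\eps)$.
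\end{remark}

Two questions are not treated here. The first is whether, for a root of unity, the area for the whole orbit determines the analytic class of some iterate, up to complex conjugation. The second concerns Theorem~\ref{C}$(b)$, which gives a representative of the analytic class. Its \'Ecalle--Voronin moduli can then be computed as in \cite{kmrr}. We do not know a formula that gives them directly as an integral transform of $A_S$.

\end{document}
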